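\documentclass[amsmath,amssymb,aps,jmp]{revtex4}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newenvironment{proof}[1][Proof]{\par\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\par\medskip}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ex}{\mathbb E}
\newcommand{\hi}{\mathcal H}
\newcommand{\W}{\mathcal W}
\newcommand{\cV}{\mathcal V}
\newcommand{\veps}{\varepsilon}
\newcommand{\fii}{\varphi}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\dom}{\mathrm{dom}\,}
\newcommand{\col}{\mathrm{col}}

\begin{document}

\title{Optimal joint-measurement uncertainty relation for many observables}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\noindent
We determine, up to constant factors, which error bar widths can be guaranteed in a joint measurement of $n$ arbitrary observables whose commutators are bounded by $\hbar$. The necessary squared width grows like $n\hbar$, although $\sqrt n\,\hbar$ suffices for canonical variables. In particular, there are $n$ sharp yes--no observables with commutators of order $1/n$ for which every joint measurement is almost as unreliable as guessing.
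\end{abstract}

\maketitle

\section{Introduction}

Heisenberg \cite{Heisenberg} argued that the inaccuracies of a joint measurement of position and momentum obey $\delta q\cdot\delta p\gtrsim h$. This became a theorem in the work of Werner \cite{Werner}, who used a distance between observables, and of Busch and Pearson \cite{BP07}, who used the widths of error bars; see also \cite{BLW}. These proofs depend on phase space symmetry. In the absence of symmetry there are lower bounds in terms of the commutator of two observables \cite{Ozawa,MI,Polterovich}, and in finite dimensions the optimal errors can be computed case by case \cite{SRW}.

Here we ask what form the relation takes for $n$ arbitrary observables $A_1,\dots,A_n$, given only that $\|[A_i,A_j]\|\le\hbar$ for every pair. For canonical variables, Gaussian measurements \cite{Holevo} achieve squared errors of order $\sqrt n\,\hbar$. For general observables, the sequential measurement of Hastings \cite{Hastings} gives a bound of order $n\hbar$. We prove that the larger order is the true one, and we find the whole trade-off. Up to constant factors, error bar widths $w_1\le\dots\le w_n$ can be guaranteed for every such family exactly when
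\begin{equation}\label{intro-ur}
w_1w_2\gtrsim\hbar\qquad\text{and}\qquad w_k^2\gtrsim k\hbar\quad(2\le k\le n).
\end{equation}
The first condition is Heisenberg's. The necessity of the others is the main new result; sufficiency follows by adapting Hastings' argument.

The result also settles how stable Specker's principle \cite{Specker} is. Sharp observables that are pairwise jointly measurable are jointly measurable as a whole, which is false for unsharp ones \cite{KHF}. We show that for $n$ sharp yes--no observables the principle tolerates commutators of order $1/n$ and no more. Chao, Reichardt, Sutherland and Vidick \cite{CRSV} studied the related problem of perturbing $n$ slightly overlapping qubits into independent ones. They found that a displacement of $n$ times the overlap is sufficient and, for very small overlaps, necessary. In our problem an arbitrary apparatus is allowed, and the error to be forced is of order one.

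Two further results complete the picture. The linear law needs a Hilbert space of dimension exponential in $n$, and it is replaced by a square root law if errors are averaged over the input. It also holds for Werner's distance, for which we prove the matching upper bound.

\section{Joint measurements and their errors}

\subsection{Preliminaries}

The Hilbert space $\hi$ is separable, and $\|\cdot\|$ denotes the operator norm when applied to operators. Observables are normalized positive operator measures, and $\rho^F$ is the distribution of the observable $F$ in the state $\rho$. A sharp observable on $\R$ is identified with a selfadjoint operator $A$, with spectral measure $E_A$ and distributions $\rho^A$. We put $J_{x;\delta}=[x-\delta/2,x+\delta/2]$.

We call sharp observables $A_1,\dots,A_n$ an \emph{$\hbar$-family} if, for all $i\ne j$ and $t\in\R$, the unitary $e^{itA_j}$ preserves $\dom A_i$ and
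\[
\|[A_i,e^{itA_j}]\|\le\hbar|t| .
\]
For bounded operators this is equivalent to $\|[A_i,A_j]\|\le\hbar$. Position and momentum form an $\hbar$-family, but $\hbar$ may be any positive number in what follows. The Leibniz rule gives
\begin{equation}\label{leibniz}
\|[A_i,U]\|\le\hbar\sum_k|t_k|\qquad\text{for}\quad U=e^{-it_mA_{j_m}}\cdots e^{-it_1A_{j_1}} .
\end{equation}

\subsection{Approximate joint measurements}

Any observable $M$ on $\R^n$ can be regarded as an approximate joint measurement of $A_1,\dots,A_n$, with the marginal $M_i$ serving as the approximation to $A_i$. By Naimark's theorem there are an isometry $V$ from $\hi$ into a Hilbert space $\mathcal K$ and commuting selfadjoint operators $X_1,\dots,X_n$ on $\mathcal K$ such that $M$ is the compression by $V$ of their joint spectral measure. Conversely, any such data define an observable $M$.

\subsection{Error bar width}

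Let $F$ be an observable on $\R$, and let $\veps\in(0,1)$, $\delta>0$. Following \cite{BP07}, we define
\[
\W_{\veps,\delta}(F,A)=\inf\{w>0\,|\ \forall x\in\R\ \forall\rho:\ \rho^A(J_{x;\delta})=1\Rightarrow\rho^F(J_{x;w})\ge1-\veps\},
\]
and the \emph{error bar width} $\W_\veps(F,A)=\inf_\delta\W_{\veps,\delta}(F,A)$. We make no assumption on the spectrum of $A$. If $\W_\veps(F,A)<w$, then every eigenvector of $A$ with eigenvalue $a$ gives an outcome in $J_{a;w}$ with probability at least $1-\veps$. Our lower bounds use this calibration requirement and nothing else.

\subsection{Root-mean-square error}

Let $F=V^*E_X(\cdot)V$. The \emph{maximal rms error} \cite{Appleby,Ozawa} is
\[
\Delta(F,A)=\sup\{\|(XV-VA)\psi\|\,:\ \psi\in\dom A,\ \|\psi\|=1\},
\]
with the value $\infty$ if $V$ does not map $\dom A$ into $\dom X$. Expanding the square shows that $\|(XV-VA)\psi\|^2$ depends only on $F$, and affinely so. The following is a quantitative form of an observation in \cite{BP14}.

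\begin{proposition}\label{cheb}
$\W_\veps(F,A)\le2\Delta(F,A)/\sqrt\veps$.
\end{proposition}

\begin{proof}
A unit vector $\psi$ in the range of $E_A(J_{x;\delta})$ satisfies $\|(X-x)V\psi\|\le\Delta(F,A)+\delta/2$. Apply Chebyshev's inequality and let $\delta\to0$.
\end{proof}

If $\dim\hi=D<\infty$, we write $\tau=D^{-1}\tr$ and define the \emph{average error} by
\begin{equation}\label{avg}
\bar\Delta(F,A)^2=\tau\bigl(|XV-VA|^2\bigr)=\int\tau\bigl(F(dx)(x-A)^2\bigr).
\end{equation}
This is the mean square error for an input drawn at random from an eigenbasis of $A$. It coincides with the entangled reference error of \cite{SRW} for quadratic cost.

\section{Error bounds for sequential measurements}

\subsection{Measurements in a fixed order}

Let $A_1,\dots,A_n$ be an $\hbar$-family. Fix indices $j_1,\dots,j_m$ and real, even unit vectors $\fii_1,\dots,\fii_m\in L^2(\R)$ with square integrable derivatives. These are the momentum wave functions of $m$ pointers, which are coupled in turn to $A_{j_1},\dots,A_{j_m}$. Thus $\mathcal K=L^2(\R^m;\hi)$ and
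\[
(V\psi)(t)=\fii_1(t_1)\cdots\fii_m(t_m)\,U_m\psi,\qquad U_k=e^{-it_kA_{j_k}}\cdots e^{-it_1A_{j_1}},\qquad U_0=I .
\]
The pointer readings are the commuting operators $X_k=i\partial/\partial t_k$. We treat the $t_k$ as independent random variables with densities $\fii_k^2$.

Let $A=A_{j_k}$ and $\psi\in\dom A$. Apart from the other pointer functions and a unitary factor on the left, $(X_kV-VA)\psi$ equals $i\fii_k'U_{k-1}\psi+\fii_k[A,U_{k-1}]\psi$. Since $\int\fii_k\fii_k'=0$,
\begin{equation}\label{noise}
\|(X_kV-VA)\psi\|^2=\|\fii_k'\|^2\,\|\psi\|^2+\Ex\,\|[A,U_{k-1}]\psi\|^2 .
\end{equation}
A \emph{Gaussian pointer of resolution $\sigma$} is a centred Gaussian $\fii_k$ with $\|\fii_k'\|=\sigma$. For it, $\Ex\,t_k^2=1/(4\sigma^2)$.

\begin{proposition}\label{fixed}
Let $0<w_1\le\dots\le w_n$ satisfy $w_1w_2\ge\hbar$ and $w_k^2\ge k\hbar$ for $2\le k\le n$. Then for every $\hbar$-family there is an observable $M$ with $\Delta(M_k,A_k)\le2w_k$ for all $k$.
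\end{proposition}

\begin{proof}
Take $j_k=k$ and Gaussian pointers of resolutions $w_k$. For $k\ge2$, Eq.~(\ref{leibniz}) and Minkowski's inequality give
\[
\bigl(\Ex\|[A_k,U_{k-1}]\|^2\bigr)^{1/2}\le\sum_{j<k}\frac\hbar{2w_j}\le\frac{w_2}2+\sum_{2\le j<k}\frac{\sqrt\hbar}{2\sqrt j}\le\frac{w_k}2+\sqrt{k\hbar}\le\frac32w_k .
\]
By (\ref{noise}), $\Delta(M_k,A_k)^2\le\frac{13}4w_k^2$ for all $k$.
\end{proof}

For canonical variables one can do better. Suppose that $[A_i,A_j]=is_{ij}I$ in Weyl form, with $|s_{ij}|\le\hbar$. Add ancillary variables with the opposite commutators, in a centred Gaussian state with covariance matrix $\frac12(s^Ts)^{1/2}$ \cite{Holevo}. The sums commute, and measuring them gives
\[
\Delta(M_i,A_i)^2=\tfrac12\bigl((s^Ts)^{1/2}\bigr)_{ii}\le\tfrac12\bigl((s^Ts)_{ii}\bigr)^{1/2}\le\tfrac12\sqrt n\,\hbar .
\]

\subsection{Measurements in random order}

The proof of Proposition \ref{fixed} lets all disturbances add coherently. We now show that they largely cancel if the order is random, unless the dimension is very large. Let $\dim\hi=D<\infty$ and $\|Y\|_p=\tau(|Y|^p)^{1/p}$. The next lemma uses the forward and backward martingale argument of Naor, Peres, Schramm and Sheffield \cite{NPSS}.

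\begin{lemma}\label{markov}
Let $p\ge2$, and let $u_1,u_2,\dots$ be independent copies of a random unitary $u$ that has the same law as $u^*$. If $\Ex\|u^*Au-A\|_p^2\le b^2$, then $U=u_T\cdots u_1$ satisfies $\Ex\|U^*AU-A\|_p^2\le25\,pTb^2$.
\end{lemma}

\begin{proof}
For $p\ge2$ one has $\|Y+H\|_p^2+\|Y-H\|_p^2\le2\|Y\|_p^2+2(p-1)\|H\|_p^2$ \cite{BCL}. If $\Ex[H|Y]=0$, then $\Ex\|Y-H\|_p^2\ge\Ex\|Y\|_p^2$ by Jensen's inequality, and so $\Ex\|Y+H\|_p^2\le\Ex\|Y\|_p^2+2(p-1)\Ex\|H\|_p^2$. Martingale differences $H_k$ therefore satisfy
\begin{equation}\label{mart}
\Ex\Bigl\|\sum_kH_k\Bigr\|_p^2\le2(p-1)\sum_k\Ex\|H_k\|_p^2 .
\end{equation}

Let $g_0$ be a Haar distributed unitary independent of the $u_k$. Put $g_k=u_kg_{k-1}$ and $Y_k=g_k^*Ag_k$, so that $\|Y_T-Y_0\|_p=\|U^*AU-A\|_p$. With $L=\Ex[u^*Au]-A$, define
\[
H_k^\pm=Y_{k\pm1}-Y_k-g_k^*Lg_k .
\]
Then $\Ex[H_k^+|g_0,\dots,g_k]=0$. By invariance of Haar measure, $u_k$ is independent of $(g_k,\dots,g_T)$. Since $g_{k-1}=u_k^*g_k$ and the law of $u_k$ is symmetric, also $\Ex[H_k^-|g_k,\dots,g_T]=0$. Moreover $\Ex\|H_k^\pm\|_p^2\le4b^2$ and
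\[
Y_{k+1}-Y_{k-1}=H_k^+-H_k^- .
\]
For even $T$, sum this over odd $k<T$ and apply (\ref{mart}) to the forward and to the backward martingale. This gives $(\Ex\|Y_T-Y_0\|_p^2)^{1/2}\le4\sqrt{pT}\,b$. For odd $T$, the last step adds at most $b$.
\end{proof}

\begin{proposition}\label{random}
Let $n\ge2$.
\begin{itemize}
\item[\rm(a)] Every $\hbar$-family in dimension $D$ admits an observable $M$ with $\Delta(M_i,A_i)^2\le14\hbar\sqrt{n\max\{2,\ln D\}}$ for all $i$.
\item[\rm(b)] Every $\hbar$-family in finite dimension admits an observable $M$ with $\bar\Delta(M_i,A_i)^2\le8\hbar\sqrt n$ for all $i$.
\item[\rm(c)] There is an $\hbar$-family of $n$ matrices such that $\frac1n\sum_i\bar\Delta(M_i,A_i)^2\ge\frac1{16}\hbar\sqrt n$ for every $M$.
\end{itemize}
\end{proposition}

\begin{proof}
Draw $j_1,j_2,\dots$ independently and uniformly from $\{1,\dots,n\}$ until every index has appeared. Use Gaussian pointers of resolution $\sigma$, and report the first reading of each observable. The number $T$ of measurements preceding the first one of $A_i$ has mean $n-1$. Given $T$, their indices are independent and uniform among the other $n-1$. By (\ref{leibniz}), Lemma \ref{markov} applies with $b^2=\hbar^2/(4\sigma^2)$, so the product $U$ of the preceding unitaries satisfies
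\[
\Ex\|[A_i,U]\|_p^2\le\frac{25\,pn\hbar^2}{4\sigma^2}.
\]
For (a), take $p=\max\{2,\ln D\}$, so that $\|\cdot\|\le e\|\cdot\|_p$. For (b), take $p=2$. In each case insert the bound in (\ref{noise}) and optimize $\sigma$.

For (c), let $N$ be the largest power of two with $2N\le n$, and let $(o_{ba})$ be an orthogonal $N\times N$ matrix with entries $\pm N^{-1/2}$. On $N$ qubits consider the $2N$ observables $\sigma^x_a$ and $\sum_ao_{ba}\sigma^z_a$. Their commutators have norm at most $2/\sqrt N$. For any real $x_a,y_b$, with $y'_a=\sum_bo_{ba}y_b$,
\[
\sum_a(\sigma^x_a-x_a)^2+\sum_b\Bigl(\sum_ao_{ba}\sigma^z_a-y_b\Bigr)^2=\sum_a\bigl[(\sigma^x_a-x_a)^2+(\sigma^z_a-y'_a)^2\bigr]\ge N .
\]
Multiply these observables by $(\hbar\sqrt N/2)^{1/2}$ and complete the family with zeros. By (\ref{avg}), the sum of the squared average errors is at least $\hbar N^{3/2}/2$, and $N>n/4$.
\end{proof}

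\section{Uncertainty relations for general joint observables}

In view of Proposition \ref{random} one might expect a better measurement to achieve the order $\sqrt n\,\hbar$ for every family. The following theorem, which makes (\ref{intro-ur}) precise, rules this out.

\begin{theorem}\label{main}
For each $\veps\in(0,\frac12)$ there is a constant $c_\veps>0$ such that the following holds for all $n\ge2$ and $\hbar>0$.
\begin{itemize}
\item[\rm(a)] There is an $\hbar$-family $A_1,\dots,A_n$ such that, for every observable $M$ on $\R^n$, the error bar widths $\W_\veps(M_i,A_i)$, listed in increasing order as $w_1\le\dots\le w_n$, satisfy
\begin{equation}\label{ur}
w_1w_2\ge c_\veps\hbar,\qquad w_k^2\ge c_\veps k\hbar\quad(2\le k\le n).
\end{equation}
Here $0\cdot\infty$ is read as $\infty$.
\item[\rm(b)] If $0<w_1\le\dots\le w_n$ satisfy {\rm(\ref{ur})} with $1$ in place of $c_\veps$, then every $\hbar$-family admits an observable $M$ with $\W_\veps(M_k,A_k)\le4w_k/\sqrt\veps$ for all $k$.
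\end{itemize}
\end{theorem}

Part (b) follows from Propositions \ref{cheb} and \ref{fixed}. We shall derive part (a) from a statement about yes--no observables. No attempt is made to optimize the constants.

\begin{theorem}\label{binary}
Let $r\ge3$ and $n\ge2^{24}r^4$ be integers. There are selfadjoint matrices $A_1,\dots,A_n$, of size at most $(2r)^{2n+1}$, with
\[
A_i^2=I,\qquad\|[A_i,A_j]\|\le\frac{2^{24}r^4}n,
\]
and with the following property. For every observable $M$ on $\{-1,1\}^n$ there are an index $i$ and a unit eigenvector of $A_i$ for which the $i$th outcome of $M$ equals the eigenvalue with probability at most $\frac12+\sqrt{2/r}$.
\end{theorem}

The calibration states in the proof will be attached to the edges of a graph without short cycles, and the colour of an edge will say which observable is being tested. Counting closed walks shows that no device passes all these tests. We then thicken the graph to a depth proportional to $n$, so that the colours act as commuting involutions in the interior. Switching these involutions off gradually with the depth produces commutators of order $1/n$. The use of large girth is suggested by Willett's theorem that such graphs fail property A \cite{Willett}.

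We fix $r$ and $n$ as in Theorem \ref{binary}. By a theorem of Erd\H os and Sachs \cite{ES}, there is an $r$-regular graph $G$ whose cycles all have length greater than $2n$ and whose vertex set $\cV$ has at most $r^{2n+1}$ elements. Put
\[
R=\Bigl\lfloor\frac n{2^{19}r^4}\Bigr\rfloor\ge32 .
\]
Let $e_1,\dots,e_n$ be the standard basis of $\Z_2^n$, and let $|y|$ be the number of nonzero entries of $y\in\Z_2^n$. Given a colouring $\col$ of the edges of $G$ by $\{1,\dots,n\}$, the \emph{parity} $\pi(\gamma)\in\Z_2^n$ of a walk $\gamma$ is the sum of $e_{\col(f)}$ over the edges $f$ traversed, counted with multiplicity. A \emph{path} is a walk without repeated vertices.

We need a colouring with a distance property like that of a tree code \cite{Schulman}. The proof follows the use of the local lemma for nonrepetitive colourings in \cite{AGHR}.

\begin{lemma}\label{colour}
There is a colouring such that $|\pi(\gamma)|\ge\ell/2$ for every path $\gamma$ of length $\ell\le8R$.
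\end{lemma}

\begin{proof}
Colour the edges independently and uniformly. For a path $\gamma$ of length $1\le\ell\le8R$, let $B_\gamma$ be the event $|\pi(\gamma)|<\ell/2$. If exactly $q$ edges of $\gamma$ repeat the colour of an earlier edge of $\gamma$, then at least $\ell-2q$ colours occur exactly once. So $B_\gamma$ implies $q>\ell/4$. Given the earlier colours, an edge is a repetition with probability at most $\ell/n\le(16r)^{-4}$. Summing over the possible sets of repeating edges gives
\[
\mathrm{Prob}(B_\gamma)\le2^\ell(16r)^{-\ell}=(8r)^{-\ell}.
\]

The Lov\'asz local lemma \cite[Lemma 5.1.1]{AS} states that all the $B_\gamma$ can be avoided if there are $z_\gamma\in[0,1)$ with $\mathrm{Prob}(B_\gamma)\le z_\gamma\prod(1-z_{\gamma'})$, where the product is over the other paths $\gamma'$ sharing an edge with $\gamma$. Take $z_\gamma=(4r)^{-\ell}$. An edge $f$ lies on at most $\ell r^{\ell-1}$ unoriented paths of length $\ell$, so
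\[
\prod_{\gamma'\ni f}(1-z_{\gamma'})\ge1-\sum_{\ell\ge1}\ell r^{\ell-1}(4r)^{-\ell}=1-\frac4{9r}\ge\frac12 .
\]
Hence $z_\gamma\prod(1-z_{\gamma'})\ge(4r)^{-\ell}2^{-\ell}$, as required.
\end{proof}

We fix such a colouring and construct the thickened graph.

\begin{lemma}\label{tube}
There are a set $\Xi\supseteq\cV$ with at most $2^n|\cV|$ elements, a function $h:\Xi\to\{0,\dots,R\}$ vanishing on $\cV$, and involutions $T_1,\dots,T_n$ of $\Xi$ such that:
\begin{itemize}
\item[\rm($\alpha$)] $T_iv=v'$ whenever $\{v,v'\}$ is an edge of colour $i$;
\item[\rm($\beta$)] $|h(T_i\xi)-h(\xi)|\le1$ for all $\xi$ and $i$;
\item[\rm($\gamma$)] $T_iT_j\xi=T_jT_i\xi$ whenever $h(\xi)\le R-2$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Omega=\{(v,y)\in\cV\times\Z_2^n:|y|\le R\}$. Write $(v,y)\sim(v',y')$ if there is a walk from $v$ to $v'$ of length at most $4R$ and parity $y+y'$. This relation is reflexive and symmetric.

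To prove transitivity, suppose that $(v,y)\sim(v',y')\sim(v'',y'')$. Concatenation gives a walk from $v$ to $v''$ of length at most $8R$ and parity $y+y''$. Deleting immediate reversals changes neither the endpoints nor the parity. What remains is a path, because $G$ has no cycle of length at most $8R$. By Lemma \ref{colour}, its length is at most $2|y+y''|\le4R$. Thus $\sim$ is an equivalence relation.

Let $\Xi=\Omega/\!\sim$, write $[v,y]$ for the class of $(v,y)$, and put $h(\xi)=\min\{|y|:(v,y)\in\xi\}$. By Lemma \ref{colour}, a path of length at most $4R$ with zero parity is trivial. So the classes $[v,0]$ are distinct, and we identify $[v,0]$ with $v$.

If $\xi$ has a representative $(v,y)$ with $|y+e_i|\le R$, put $T_i\xi=[v,y+e_i]$. Otherwise put $T_i\xi=\xi$. The definition does not depend on the representative, since adding $e_i$ to both $y$ and $y'$ leaves $y+y'$ unchanged. In the first case $(v,y+e_i)$ is again a representative of the required kind. So $T_i$ is an involution.

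If $\{v,v'\}$ has colour $i$, then $(v,e_i)\sim(v',0)$, which is ($\alpha$). If $h(\xi)<R$, a representative with $|y|=h(\xi)$ shows that $h(T_i\xi)\le h(\xi)+1$. If $h(\xi)=R$, this inequality is trivial. Applying it also to $T_i\xi$ gives ($\beta$). Finally, if $\xi=[v,y]$ with $|y|\le R-2$, then both sides of ($\gamma$) equal $[v,y+e_i+e_j]$.
\end{proof}

We now define the observables on
\[
\hi=\ell^2(\Xi)\otimes(\mathbb C^2)^{\otimes n},\qquad\dim\hi\le(2r)^{2n+1}.
\]
We regard $T_i$ as a permutation matrix, and functions on $\Xi$ as multiplication operators. Let $\sigma_i^x,\sigma_i^z$ be the Pauli matrices of the $i$th qubit. Put
\[
\theta(t)=\frac\pi2\min\Bigl\{1,\frac t{R-2}\Bigr\},\qquad h_i=\max\{h,h\circ T_i\},
\]
and
\begin{equation}\label{defA}
A_i=\cos\theta(h_i)\,T_i\otimes\sigma_i^x+\sin\theta(h_i)\otimes\sigma_i^z .
\end{equation}

\begin{lemma}\label{comm}
The operators {\rm(\ref{defA})} are selfadjoint and satisfy $A_i^2=I$ and $\|[A_i,A_j]\|\le2^{24}r^4/n$.
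\end{lemma}

\begin{proof}
The function $h_i$ commutes with $T_i$, and $\sigma_i^x$ anticommutes with $\sigma_i^z$. This gives $A_i=A_i^*$ and $A_i^2=I$.

Let $\eta=\pi/(2(R-2))$, the Lipschitz constant of $\theta$. Put $C=\cos\theta(h)$, $S=\sin\theta(h)$ and
\[
\tilde A_i=CT_i\otimes\sigma_i^x+S\otimes\sigma_i^z .
\]
By ($\beta$),
\[
\|A_i-\tilde A_i\|\le2\eta,\qquad\|[T_i,C]\|\le\eta,\qquad\|[T_i,S]\|\le\eta .
\]
Since $C$ vanishes where $h\ge R-2$, property ($\gamma$) gives $[T_i,T_j]C=0$. As $CT_iCT_j=CT_iT_jC+CT_i[C,T_j]$, it follows that $\|[CT_i,CT_j]\|\le2\eta$. For $i\ne j$ we have
\[
[\tilde A_i,\tilde A_j]=[CT_i,CT_j]\otimes\sigma_i^x\sigma_j^x+C[T_i,S]\otimes\sigma_i^x\sigma_j^z+C[S,T_j]\otimes\sigma_i^z\sigma_j^x ,
\]
which has norm at most $4\eta$. Using $\|A_j\|=1$ and $\|\tilde A_i\|\le2$, we obtain
\[
\|[A_i,A_j]\|\le\|[A_i-\tilde A_i,A_j]\|+\|[\tilde A_i,A_j-\tilde A_j]\|+4\eta\le16\eta .
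\]
Finally, $u=n/(2^{19}r^4)$ is at least $32$, so $R-2\ge u-3\ge0.9\,u$. Hence $16\eta\le32/u=2^{24}r^4/n$.
\end{proof}

Let $\omega\in(\mathbb C^2)^{\otimes n}$ be the unit vector with $\sigma_i^x\omega=\omega$ for all $i$. For an edge $f=\{v,v'\}$ and a sign $s=\pm1$, put
\[
\psi_{f,s}=\tfrac1{\sqrt2}\bigl(|v\rangle+s|v'\rangle\bigr)\otimes\omega .
\]
If $i=\col(f)$, then $h_i$ vanishes at $v$ and $v'$, and ($\alpha$) gives $A_i\psi_{f,s}=s\psi_{f,s}$. These are the calibration states.

\begin{lemma}\label{guess}
Let $M$ be an observable on $\{-1,1\}^n$. If $f$ and $s$ are chosen uniformly at random and $M$ is measured in the state $\psi_{f,s}$, then the outcome $x$ satisfies $x_{\col(f)}=s$ with probability at most $\frac12+\sqrt{2/r}$.
\end{lemma}

\begin{proof}
Compress $M$ to the subspace $\ell^2(\cV)\otimes\omega$, which we identify with $\ell^2(\cV)$. For $x\in\{-1,1\}^n$, let $B_x$ be the adjacency matrix of $G$ in which each edge $f$ carries the sign $x_{\col(f)}$. The projections onto the vectors $\psi_{f,x_{\col(f)}}$ add up to $\frac12(rI+B_x)$. There are $r|\cV|$ pairs $(f,s)$, so the probability in question equals
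\begin{equation}\label{succ}
\frac12+\frac1{2r|\cV|}\sum_x\tr\bigl(M(x)B_x\bigr).
\end{equation}

A closed walk of length $2n$ contains no cycle of $G$, so its edges form a tree. In this tree it takes $n$ steps away from its starting point and $n$ steps towards it. Each step of the first kind can be chosen in at most $r$ ways, and each step of the second kind is determined. So at most $(4r)^n$ such walks start at a given vertex, and
\[
\tr B_x^{2n}\le|\cV|(4r)^n\qquad\text{for every }x .
\]
Let $P_{x,\lambda}$ be the spectral projections of $B_x$. The numbers $\tr(M(x)P_{x,\lambda})/|\cV|$ form a probability distribution on the pairs $(x,\lambda)$. Jensen's inequality and $M(x)\le I$ give
\[
\frac1{|\cV|}\sum_x\tr\bigl(M(x)B_x\bigr)\le\Bigl(\frac1{|\cV|}\sum_x\tr\bigl(M(x)B_x^{2n}\bigr)\Bigr)^{1/2n}\le\bigl(2^n(4r)^n\bigr)^{1/2n}=\sqrt{8r}.
\]
Inserting this in (\ref{succ}) proves the lemma.
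\end{proof}

Lemmas \ref{comm} and \ref{guess} together prove Theorem \ref{binary}.

\medskip
\begin{proof}[Proof of Theorem \ref{main}(a)]
Choose integers $r\ge3$ and $m\ge2$ with $\sqrt{2/r}<\frac12-\veps$ and $m^{-1/2}<1-2\veps$. Put $k_0=2^{24}r^4$. We use two kinds of $\hbar$-families of matrices.

For $k\ge k_0$, take the $k$ matrices given by Theorem \ref{binary} and multiply them by $\lambda_k=\sqrt{k\hbar/k_0}$. No observable has all $k$ error bar widths smaller than $2\lambda_k$. Otherwise the signs of its outcomes would identify every eigenvalue with probability at least $1-\veps>\frac12+\sqrt{2/r}$.

For $u,v>0$ with $2m^2uv\le\hbar$, take $A=u\sum_{j=1}^mjP_j$ and $B=v\sum_{l=1}^mlQ_l$, where $P_j$ and $Q_l$ project onto the standard and the Fourier basis of $\mathbb C^m$. Then $\|[A,B]\|\le\hbar$. Suppose an observable had widths smaller than $u$ for $A$ and smaller than $v$ for $B$. Rounding its outcomes would give an observable $(N_{jl})$ that identifies each of the $2m$ basis states with probability at least $1-\veps$. This is impossible, because $\|P_j+Q_l\|=1+m^{-1/2}$ implies
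\[
\frac1{2m}\sum_{j,l}\tr\bigl(N_{jl}(P_j+Q_l)\bigr)\le\frac{1+m^{-1/2}}2<1-\veps .
\]

Place these families in every possible way among $n$ positions, fill the remaining positions with zeros, and form the direct sum over all placements, all $k_0\le k\le n$ and all admissible rational $u,v$. The result is an $\hbar$-family. Compressing an observable $M$ to a summand does not increase its error bar widths. Hence the ordered widths of any $M$ satisfy $w_1w_2\ge\hbar/(2m^2)$, and $w_k^2\ge4k\hbar/k_0$ for $k\ge k_0$. For $2\le k<k_0$ we use $w_k^2\ge w_1w_2$. This proves (\ref{ur}) with $c_\veps=1/(2m^2k_0)$.
\end{proof}

Theorem \ref{binary} is optimal in two respects. First, the order $1/n$ cannot be lowered. Suppose that $k$ observables with values $\pm1$ have commutators of norm at most $g$, and perform their L\"uders measurements in succession. A L\"uders measurement of $A_j$ whose outcome is ignored applies $I$ or $A_j$ at random. For a product $U$ of fewer than $k$ such factors,
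\[
\|E_{A_i}(\{-s\})\,U\,E_{A_i}(\{s\})\|\le\tfrac12\|[A_i,U]\|\le\tfrac12kg .
\]
So every eigenvalue is reported correctly except with probability at most $(kg)^2/4$. For fixed $r$, this also shows that any $o(n)$ of the observables in Theorem \ref{binary} can be measured jointly with vanishing error. Second, for fixed $r$ the logarithm of the dimension is $O(n)$, and by Proposition \ref{random}(a) it cannot be $o(n)$.

The example also separates measurement from preparation uncertainty. Apply Proposition \ref{random}(b) to it, with $r$ fixed, and normalize the operators $M(dx)$ to states. By (\ref{avg}), the maximally mixed state is then a mixture of states in which the variance of each $A_i$ is $O(n^{-1/2})$ on average. Thus jointly sharp preparations are abundant, and yet no joint measurement passes calibration. For position and momentum, by contrast, the two kinds of uncertainty agree \cite{Werner,BLW}.

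We close with Werner's distance \cite{Werner},
\[
d(F,A)=\sup_f\Bigl\|\int f\,dF-f(A)\Bigr\|,
\]
where $f$ runs over the bounded real functions with Lipschitz constant at most one. It is shown in \cite[Proposition 5]{BP07} that $\W_\veps(F,A)\le2d(F,A)/\veps$, so our lower bounds carry over to $d$. Proposition \ref{fixed} does not provide an upper bound for $d$. To obtain one, we measure each observable repeatedly with increasing precision and combine the readings by intersecting intervals, as in Lepski's method of adaptive estimation \cite{Lepski,GN}.

\begin{proposition}\label{werner}
Every $\hbar$-family of $n$ bounded observables admits an observable $M$ with $d(M_i,A_i)\le6000\sqrt{n\hbar}$ for all $i$.
\end{proposition}

\begin{proof}
Put $\ell_k=2^k\sqrt{n\hbar}$, and choose $m$ with $\ell_m\ge\|A_i\|$ for all $i$. We perform rounds $k=m,m-1,\dots,0$, in this order. In round $k$ each of the $n$ observables is measured once, with a pointer whose position wave function is $\chi_k(x)=\ell_k^{-1/2}\cos(\pi x/2\ell_k)$ for $|x|\le\ell_k$ and zero elsewhere. Its momentum $t$ satisfies $\Ex\,t^2=\|\chi_k'\|^2\le4/\ell_k^2$.

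Fix $A=A_i$, with readings $x_m,\dots,x_0$, and put $I_k=[x_k-3\ell_k,x_k+3\ell_k]$. Intersect $[-\ell_m,\ell_m]$ successively with $I_m,I_{m-1},\dots,I_0$, and report the midpoint $X$ of the last nonempty intersection. The reported values for the different $i$ are functions of commuting pointer readings, so they define an observable $M$.

Let $|a|\le\ell_m$, and let $\psi$ be a unit vector in the range of $E_A(J_{a;2\ell_k})$. We claim that
\begin{equation}\label{tail}
\mathrm{Prob}_\psi\bigl(|X-a|>6\ell_k\bigr)\le18\cdot16^{-k}.
\end{equation}
Let $j\ge k$, and let $U$ be the product of the unitaries preceding the reading $x_j$. This reading has density $\Ex\|\chi_j(x-A)U\psi\|^2$. Hence $|x_j-a|>3\ell_j$ has probability at most $\Ex\|Y\|^2$, where
\[
Y=E_A(\{b:|b-a|\ge2\ell_j\})\,U\,E_A(J_{a;2\ell_j}).
\]
Since $\|(A-a)Y\|\ge2\ell_j\|Y\|$ and $\|Y(A-a)\|\le\ell_j\|Y\|$, we have $\ell_j\|Y\|\le\|[A,Y]\|\le\|[A,U]\|$. By (\ref{leibniz}),
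\[
(\Ex\|Y\|^2)^{1/2}\le\frac{n\hbar}{\ell_j}\sum_{l\ge j}\frac2{\ell_l}\le4\cdot4^{-j}.
\]
If $|x_j-a|\le3\ell_j$ for all $j\ge k$, then the intersections down to $I_k$ all contain $a$. In that case $X\in I_k$, and so $|X-a|\le6\ell_k$. Summing the probabilities $16\cdot16^{-j}$ over $j\ge k$ proves (\ref{tail}).

Call $[q\ell_k,(q+1)\ell_k)$ the interval of level $k$ and index $q\in\Z$. Call two intervals of the same level \emph{close} if their indices differ by at most $7$. Close intervals have close parents, and the intervals of level $m$ that meet $[-\ell_m,\ell_m]$ are all close to each other. Therefore $[-\ell_m,\ell_m]^2$ is covered by disjoint squares $J'\times J$ of two kinds: close pairs of level $0$, and pairs of some level $k<m$ that are not close but have close parents. In both cases the indices differ by at most $15$.

Accordingly, $V$ is a finite sum of blocks $B=E_X(J')VE_A(J)$. Blocks of the first kind have norm at most $1$. By (\ref{tail}), those of the second kind have norm at most $5\cdot4^{-k}$. Let $f$ have Lipschitz constant at most one. For a block of level $k$ and a point $a\in J$,
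\[
\|f(X)B-Bf(A)\|=\|(f(X)-f(a))B-B(f(A)-f(a))\|\le17\ell_k\|B\| .
\]
The terms with a given kind, level and index difference have mutually orthogonal ranges and mutually orthogonal initial spaces, so the norm of their sum is the largest of their norms. There are at most $31$ index differences. Hence
\[
\|f(X)V-Vf(A)\|\le31\cdot17\Bigl(1+5\sum_{k\ge0}2^{-k}\Bigr)\ell_0\le6000\,\ell_0 .
\]
Multiplying by $V^*$ on the left gives the bound on $d(M_i,A)$.
\end{proof}

For $n=2$ this is a converse to Werner's uncertainty relation that holds for every bounded pair of observables. Combining Propositions \ref{cheb}, \ref{fixed} and \ref{werner} with the matrix families in the proof of Theorem \ref{main}, we obtain the same law for all three measures of error.

\begin{corollary}
Let $\mathrm{err}$ be $\Delta$, $d$, or $\W_\veps$ with $\veps\in(0,\frac12)$. There are constants $c,C>0$, depending only on this choice, such that for all $n\ge2$ and $\hbar>0$,
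\[
c\sqrt{n\hbar}\ \le\ \sup_{A_1,\dots,A_n}\ \inf_M\ \max_i\ \mathrm{err}(M_i,A_i)\ \le\ C\sqrt{n\hbar},
\]
where the supremum is over all $\hbar$-families of bounded observables.
\end{corollary}

\section{Conclusion}

We have found, up to constant factors, the error bars that a uniform bound on commutators guarantees for any number of observables. For two observables the answer is Heisenberg's product relation. For many observables there is a further obstruction, which makes the squared error grow linearly with their number. It does not occur for canonical variables or in spaces of subexponential dimension, and it is invisible to errors averaged over the input.

Our examples test each observable on its own calibration states. We do not know whether a single input state can force squared rms errors of order $n\hbar$ on a fixed fraction of the observables. The optimal relation for unequal bounds on the individual commutators also remains open.

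\begin{thebibliography}{99}

\bibitem{Heisenberg} W. Heisenberg, Z. Phys. \textbf{43}, 172 (1927).

\bibitem{Werner} R. F. Werner, \emph{The uncertainty relation for joint measurement of position and momentum}, Quantum Inf. Comput. \textbf{4}, 546 (2004).

\bibitem{BP07} P. Busch and D. B. Pearson, \emph{Universal joint-measurement uncertainty relation for error bars}, J. Math. Phys. \textbf{48}, 082103 (2007).

\bibitem{BLW} P. Busch, P. Lahti and R. F. Werner, \emph{Measurement uncertainty relations}, J. Math. Phys. \textbf{55}, 042111 (2014).

\bibitem{Ozawa} M. Ozawa, \emph{Uncertainty relations for joint measurements of noncommuting observables}, Phys. Lett. A \textbf{320}, 367 (2004).

\bibitem{MI} T. Miyadera and H. Imai, \emph{Heisenberg's uncertainty principle for simultaneous measurement of positive-operator-valued measures}, Phys. Rev. A \textbf{78}, 052119 (2008).

\bibitem{Polterovich} L. Polterovich, \emph{Symplectic geometry of quantum noise}, Commun. Math. Phys. \textbf{327}, 481 (2014).

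\bibitem{SRW} R. Schwonnek, D. Reeb and R. F. Werner, \emph{Measurement uncertainty for finite quantum observables}, Mathematics \textbf{4}, 38 (2016).

\bibitem{Holevo} A. S. Holevo, \emph{Probabilistic and Statistical Aspects of Quantum Theory} (North-Holland, Amsterdam, 1982).

\bibitem{Hastings} M. B. Hastings, \emph{Making almost commuting matrices commute}, Commun. Math. Phys. \textbf{291}, 321 (2009).

\bibitem{Specker} E. Specker, \emph{Die Logik nicht gleichzeitig entscheidbarer Aussagen}, Dialectica \textbf{14}, 239 (1960).

\bibitem{KHF} R. Kunjwal, C. Heunen and T. Fritz, \emph{Quantum realization of arbitrary joint measurability structures}, Phys. Rev. A \textbf{89}, 052126 (2014).

\bibitem{CRSV} R. Chao, B. W. Reichardt, C. Sutherland and T. Vidick, \emph{Overlapping qubits}, in Proc. ITCS 2017; arXiv:1701.01062.

\bibitem{Appleby} D. M. Appleby, \emph{Error principle}, Int. J. Theor. Phys. \textbf{37}, 2557 (1998).

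\bibitem{BP14} P. Busch and D. B. Pearson, \emph{Error and unsharpness in approximate joint measurements of position and momentum}, arXiv:1405.6956.

\bibitem{NPSS} A. Naor, Y. Peres, O. Schramm and S. Sheffield, \emph{Markov chains in smooth Banach spaces and Gromov-hyperbolic metric spaces}, Duke Math. J. \textbf{134}, 165 (2006).

\bibitem{BCL} K. Ball, E. A. Carlen and E. H. Lieb, \emph{Sharp uniform convexity and smoothness inequalities for trace norms}, Invent. Math. \textbf{115}, 463 (1994).

\bibitem{Willett} R. Willett, \emph{Property A and graphs with large girth}, J. Topol. Anal. \textbf{3}, 377 (2011).

\bibitem{ES} P. Erd\H os and H. Sachs, \emph{Regul\"are Graphen gegebener Taillenweite mit minimaler Knotenzahl}, Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe \textbf{12}, 251 (1963).

\bibitem{Schulman} L. J. Schulman, \emph{Coding for interactive communication}, IEEE Trans. Inf. Theory \textbf{42}, 1745 (1996).

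\bibitem{AGHR} N. Alon, J. Grytczuk, M. Ha\l uszczak and O. Riordan, \emph{Nonrepetitive colorings of graphs}, Random Struct. Algorithms \textbf{21}, 336 (2002).

\bibitem{AS} N. Alon and J. H. Spencer, \emph{The Probabilistic Method}, 4th ed. (Wiley, Hoboken, 2016).

\bibitem{Lepski} O. V. Lepskii, \emph{On a problem of adaptive estimation in Gaussian white noise}, Theory Probab. Appl. \textbf{35}, 454 (1990).

\bibitem{GN} A. Goldenshluger and A. Nemirovski, \emph{On spatially adaptive estimation of nonparametric regression}, Math. Methods Statist. \textbf{6}, 135 (1997).

\end{thebibliography}

\end{document}
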